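# The stable rank of Leavitt path algebras over rings and of Kumjian–Pask algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Pardo computed the Bass stable rank of the Leavitt path algebra of a row-finite graph over a field, and Larki and Riazi removed the row-finiteness. We prove a formula that covers graphs of every rank, a large class of coefficient rings, and all Steinberg algebras of commuting local homeomorphisms of the Cantor set. The stable rank is infinite exactly when some nonempty compact invariant set has no invariant probability measure. Otherwise it is at most 2 or is determined by the finite orbits. For the simple algebras of this class over a field, we determine it completely.

## 1. Introduction

### Previous results

Let $\mathbb F$ be a field and $E$ a row-finite graph. Ara and Pardo [AP, Theorem 2.8] proved that the Bass stable rank $\operatorname{sr}L_{\mathbb F}(E)$ is $1$ if $E$ is acyclic, $\infty$ if $L_{\mathbb F}(E)$ has a unital purely infinite simple quotient, and $2$ otherwise. Larki and Riazi [LR] extended this to all countable graphs. To my knowledge, theirs is the most general algebraic result so far. Both proofs use the ideal structure of rank-one graphs and the fact that $\mathbb F[t^{\pm1}]$ is Euclidean.

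For $C^*$-algebras, the graph case is due to Deicke, Hong and Szymański [DHS]. In higher rank, Pask, Sierakowski and Sims [PSS] treat finite locally convex $k$-graphs that are cofinal or have no cycle with an entrance, and they leave the remaining case open. Stable rank one for $C^*$-algebras of minimal ample groupoids is studied in [Su, ET]. These results do not determine the algebraic stable rank, as $\mathbb C[t^{\pm1}]\subset C(\mathbb T)$ shows.

### New results

All groupoids are second countable, Hausdorff and ample. A groupoid is *AF* if it is principal and each compact subset lies in a compact open subgroupoid. For $k\ge1$, call $G$ *AF-by-$\mathbb Z^k$* if there is a continuous homomorphism $c:G\to\mathbb Z^k$ with AF kernel. Then $c$ is injective on each isotropy group. The class contains:

- transformation groupoids of $\mathbb Z^k$-actions on totally disconnected spaces;
- Deaconu–Renault groupoids of $k$ commuting local homeomorphisms of such spaces;
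- boundary path groupoids of all finitely aligned $k$-graphs, including all countable graphs (see Section 8).

Write $X$ for the unit space and $\Gamma_O$ for the isotropy group at a point of an orbit $O$. The Steinberg algebra $A_R(G)$ is the convolution ring of locally constant, compactly supported functions $G\to R$.

**Theorem A.** *Let $G$ be AF-by-$\mathbb Z^k$. Let $R\neq0$ be a unital ring, not necessarily commutative, with $\operatorname{sr}R[\mathbb Z^k]<\infty$.*

1. *If some nonempty compact invariant subset of $X$ has no invariant probability measure, then $\operatorname{sr}A_R(G)=\infty$.*
2. *Otherwise $n_0\le \operatorname{sr}A_R(G)\le\max\{2,n_0\}$, where*
$$n_0=\max_{O\text{ a finite orbit}}\left(1+\left\lceil\frac{\operatorname{sr}R[\Gamma_O]-1}{|O|}\right\rceil\right),$$
*and $n_0=1$ if there are no finite orbits.*

By Bass's theorem, the hypothesis on $R$ holds for every commutative Noetherian ring of finite Krull dimension.

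**Theorem B.** *Let $G$ be AF-by-$\mathbb Z^k$, minimal and effective, and let $\mathbb F$ be a field. If $X$ has a nonzero invariant Radon measure, then $\operatorname{sr}A_{\mathbb F}(G)=1$. Otherwise the stable rank is $\infty$ when $X$ is compact and $2$ when it is not.*

For example, the algebraic crossed product of any free minimal Cantor $\mathbb Z^k$-system over any field has stable rank one.

**Corollary C.** *Let $E$ be a countable graph, and let $R\ne0$ be a unital ring with $\operatorname{sr}R[t^{\pm1}]<\infty$. Then $\operatorname{sr}L_R(E)=\infty$ if and only if $L_{\mathbb Q}(E)$ has a unital purely infinite simple quotient. Otherwise*
$$\max\{2,\operatorname{sr}L_R(E)\}=\max\left\{2,\ 1+\left\lceil\frac{\operatorname{sr}R-1}{\alpha}\right\rceil,\ 1+\left\lceil\frac{\operatorname{sr}R[t^{\pm1}]-1}{\beta}\right\rceil\right\}.$$
*Here $\alpha$ is the least number of paths ending at a sink or infinite emitter, and $\beta$ is the least size of a tail class of infinite paths. A term is omitted if its denominator is infinite or undefined.*

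A *graph trace* on a row-finite $k$-graph $\Lambda$ without sources is a function $\tau:\Lambda^0\to[0,\infty)$ with $\tau(v)=\sum_{\lambda\in v\Lambda^p}\tau(s(\lambda))$ for all $v$ and all $p\in\mathbb N^k$.

**Corollary D.** *Let $\Lambda$ be a row-finite $k$-graph without sources and $\mathrm{KP}_{\mathbb F}(\Lambda)$ its Kumjian–Pask algebra.*

1. *The stable rank is $\infty$ if and only if there is a saturated hereditary $H\subset\Lambda^0$, with finite nonempty complement, on which no nonzero graph trace vanishes.*
2. *Otherwise, suppose that some tail class of infinite paths is finite, and let $m$ be the least size of one. Then*
$$\operatorname{sr}\mathrm{KP}_{\mathbb F}(\Lambda)=1+\left\lceil\frac{\operatorname{sr}\mathbb F[\mathbb Z^k]-1}{m}\right\rceil .$$
*For $\mathbb F\subset\mathbb R$ this is $1+\lceil k/m\rceil$.*
3. *In the remaining case the stable rank is at most $2$. This case does not occur if $\Lambda^0$ is finite.*

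So the stable rank is determined for every finite $k$-graph without sources, and the trichotomy $1,2,\infty$ fails in higher rank.

When $n_0=1$, Theorem A does not distinguish $1$ from $2$. Over a field this is settled by [LR] for graphs and by Theorem B for simple algebras. I do not settle it in general. Section 8 shows that for $2$-graphs the answer can depend on the field.

**Method.** We reduce a unimodular row on disjoint Følner sets, one after another. Each reduction leaves a large summand of the domain unused. A counting argument shows that the unused summands suffice to cover what remains of the target.

## 2. Algebraic lemmas

Modules are right modules. Let $A$ be an ideal of a unital ring $S$. A row is *$A$-unimodular* if it is congruent to $(1,0,\dots,0)$ modulo $A$ and has a right inverse. The inverse can then be chosen congruent to $(1,0,\dots,0)^T$. We have $\operatorname{sr}A\le n$ if, for each $A$-unimodular row $(f_1,\dots,f_n,b)$, there are $h_i\in A$ making $(f_i+bh_i)_i$ right invertible.

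We use the following facts from [V1, V2].

- The stable rank is independent of $S$ and is left-right symmetric.
- It does not increase in quotients.
- $\operatorname{sr}M_m(B)=1+\lceil(\operatorname{sr}B-1)/m\rceil$.
- Stable rank one passes to corners.

For maps $f,f':P\to T$ and a submodule $N\subset T$, write $f\equiv_Nf'$ if $(f-f')(P)\subset N$. Write $f\sim_Nf'$ if $f\theta\equiv_Nf'$ for some automorphism $\theta$ of $P$. Both are equivalence relations. The next two lemmas are standard in spirit (compare [V1, W]).

**Lemma 1.** *Let $P=P_1\oplus P_2$ be projective. If $f,f'$ agree on $P_2$ and $(f'-f)(P_1)\subset f(P_2)+N$, then $f\sim_Nf'$. In particular, if $f(P_2)+N=T$, then $f$ can be redefined arbitrarily on $P_1$ within its $\sim_N$-class.*

*Proof.* Projectivity gives $g:P_1\to P_2$ with $fg\equiv_N(f'-f)|_{P_1}$. Take $\theta(p_1,p_2)=(p_1,p_2+gp_1)$. ∎

**Lemma 2.** *Let $T=T_1\oplus\dots\oplus T_m$ and $Z$ be projective. Suppose that, for each $i$, $\operatorname{sr}\operatorname{End}(T_i)\le\sigma$ and $Z$ has a summand isomorphic to $T_i^\sigma$. If $f:T\oplus Z\to T$ satisfies $\operatorname{im}f+N=T$, then there is a surjection $f'\equiv_Nf$ with kernel isomorphic to $Z$.*

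*Proof.* It suffices to find such an $f'$ with $f'\sim_Nf$.

Let $m=1$. Write $Z=T^\sigma\oplus Z'$, and let $f_1,\dots,f_\sigma$ be the components of $f$ on $T^\sigma$. By projectivity, $1=\sum f_ix_i+b$ in $\operatorname{End}T$, with $b(T)\subset f(T\oplus Z')+N$. The stable rank hypothesis and Lemma 1 let us make $f$ surjective on $T^\sigma$. Two more uses of Lemma 1 make $f$ the identity on the first summand $T$, and then zero on $Z$. So $f$ is $\sim_N$-equivalent to the projection onto $T$.

In general put $T'=T_2\oplus\dots\oplus T_m$, and let $\pi:T\to T_1$ be the projection. Apply the first case to $\pi f$ and $\pi N$, and lift the correction from $\pi N$ to $N$. We may thus assume that $\pi f$ is the projection onto $T_1$. Then $T=f(T_1)\oplus T'$ and $f(T'\oplus Z)\subset T'$.

Let $N'$ be the projection of $N$ to $T'$ along $f(T_1)$. Then $f(T'\oplus Z)+N'=T'$. By induction, $f|_{T'\oplus Z}$ can be changed modulo $N'$ to a surjection onto $T'$ with kernel isomorphic to $Z$. Since $N'\subset N+f(T_1)$, Lemma 1 finishes the proof. ∎

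## 3. Comparison of compact open sets

From now on $G$ is AF-by-$\mathbb Z^k$, $A=A_R(G)$, and $S=A+\mathbb Z1_X$. Thus $S$ is a unital ring of locally constant functions on $G$, with $A$ as an ideal. We identify a compact open bisection with its indicator function.

For $M\subset G$ and $F\subset X$, put $M\cdot F=r(M\cap s^{-1}F)$. If $M$ is compact, there is a constant $\Delta$ with $|M\cdot F|\le\Delta|F|$ for all finite $F$. We write $Q_L$ for the box $\{-L,\dots,L\}^j$ in the group $\mathbb Z^j$ under discussion.

The *type semigroup* of $G$ consists of the classes $[U]$ of compact open subsets of $X\times\mathbb N$, modulo compact open bisections of $G\times(\mathbb N\times\mathbb N)$. Addition is disjoint union, and $u\le w$ means $w=u+v$ for some $v$. There is an additive assignment $u\mapsto\mathcal P(u)$ of projective $S$-modules, up to isomorphism, with $\mathcal P([U])=1_US$ for $U\subset X$.

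As in [KP], we use the skew product $\widetilde G=G\times\mathbb Z^k$. Its arrow $(g,a)$ goes from $(s(g),a)$ to $(r(g),a+c(g))$. It is an open subgroupoid of $G\times(\mathbb Z^k\times\mathbb Z^k)$, so inequalities of types in $\widetilde G$ give inequalities of types in $G$.

**Lemma 3.** *$\widetilde G$ is AF.*

*Proof.* It is principal, and its reduction to each $X\times\{a\}$ is $\ker c$. A compact set involves only finitely many $a$. By induction it suffices to show that a principal groupoid is AF if its unit space has a clopen partition $X_1\sqcup X_2$ with AF reductions.

Let $K$ be compact, open and symmetric, with $s(K)\subset K$. Put $K_{ij}=X_iKX_j$. Choose a compact subgroupoid $H_2\supset K_{22}$ over $X_2$, and then a compact subgroupoid $H_1\supset K_{11}\cup K_{12}H_2K_{21}$ over $X_1$. Split a $K$-path at its first and last visits to $X_1$. This shows that the groupoid generated by $K$ lies in the compact set
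$$H_2\cup(K_{11}\cup H_2K_{21})H_1(K_{11}\cup K_{12}H_2).$$
Its source fibres therefore have bounded size. So it equals $K^i$ for some $i$, and is compact open. ∎

**Lemma 4.** *In an AF groupoid, let $C$ be a compact set of units, $W$ a compact open set of units, $M$ a compact set of arrows, and $\lambda\geq1$ an integer. If $|(M\cdot F)\cap W|\ge\lambda|F|$ for all finite $F\subset C$, then $\lambda[U]\le[W]$ for some compact open $U\supset C$.*

*Proof.* Take a compact open subgroupoid containing $M\cup C\cup W$. Each of its orbits $O$ satisfies $|O\cap W|\ge\lambda|O\cap C|$. A compact principal ample groupoid is a finite union of towers with compact open levels, and we may arrange that $W$ is a union of levels.

Since $C$ is closed, we can refine the towers so that, in each, the number of levels meeting $C$ is at most $1/\lambda$ times the number of levels in $W$. Let $U$ be the union of the levels meeting $C$. ∎

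**Lemma 5.** *Let $C,W,M,\lambda$ be as in Lemma 4, but in $G$. If $|(M\cdot F)\cap W|\ge2\lambda|F|$ for all finite $F\subset C$, then $\lambda m[U]\le m[W]$ for some $m\ge1$ and some compact open $U\supset C$.*

*Proof.* Hall's marriage theorem gives, for each $y\in C$, $2\lambda$ arrows of $M$ with source $y$, such that all the chosen arrows have distinct ranges in $W$. No continuity is needed.

Let $c(M)\subset Q_\rho$. Lifting these arrows to $\widetilde G$ verifies the hypothesis of Lemma 4 for $C\times Q_L$ and $W\times Q_{L+\rho}$, with constant $2\lambda$. Hence $2\lambda|Q_L|[U]\le|Q_{L+\rho}|[W]$ for some compact open $U\supset C$. Take $L$ with $|Q_{L+\rho}|\le2|Q_L|$, and put $m=2|Q_L|$. ∎

The next lemma is a weak comparison property. Stronger comparison theorems under other hypotheses appear in [GL, ET, LMW]. We need a version without minimality or freeness. The greedy argument in its second half follows ideas of [DZ, N].

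**Lemma 6.** *If $4^kmu\le mw$ in the type semigroup for some $m\geq1$, then $u\le2w$.*

*Proof.* Replace $G$ by $G\times(\mathbb N\times\mathbb N)$, which is also AF-by-$\mathbb Z^k$. Then $u=[U]$ and $w=[W]$ with $U,W\subset X$, and we may assume $U\ne\emptyset$. Count the arrows in a bisection witnessing the inequality, and divide by $m$. This gives a locally constant $\omega:G\to[0,\infty)$, whose support $M$ is a compact set of arrows from $U$ to $W$, with
$$\sum_{s(g)=y}\omega(g)=4^k\quad(y\in U),\qquad\sum_{r(g)=z}\omega(g)\le1\quad(z\in W).$$
In particular, $|M\cdot F|\ge4^k|F|$ for finite $F\subset U$.

Put $B=c(M)$, and let $c(M^{-1}M)\subset Q_\rho$. Choose $\ell\ge1$ with
$$4^{k\ell}>|B|(2\rho3^\ell+1)^k.\tag{1}$$
Choose a compact open subgroupoid $H\subset\ker c$ with unit space $U$ that contains $(M^{-1}M)^{2\cdot3^\ell}\cap\ker c$. Let $U'$ be the union of the $H$-orbits of size at least $|B|$, and let $U''=U\setminus U'$. Both sets are compact open. We show that each has type at most $[W]$.

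*The set $U'$.* For an $H$-orbit $O\subset U'$ and $a\in B$, let $\omega_a(O)$ be the total weight of the arrows $g$ with $s(g)\in O$ and $c(g)=a$. Then
$$\sum_{a\in B}\lfloor\omega_a(O)\rfloor\ge4^k|O|-|B|\ge|O|.$$
Working in towers on which these weights are constant, choose a locally constant $\alpha:U'\to B$ taking each value $a$ at most $\omega_a(O)$ times on each $O$.

In $\widetilde G$, consider the compact open set $\{(y,-\alpha(y)):y\in U'\}$. Lifts of arrows in $MH$ join its point $(y,-a)$ to $(r(g),0)$ whenever $g\in M$, $s(g)\in H\cdot y$ and $c(g)=a$. A finite subset has size at most $\sum\omega_a(O)$, summed over the pairs $(O,a)$ that it represents. Each point of $W$ receives weight at most $1$, so the subset has at least that many neighbours in $W\times\{0\}$. Lemma 4 gives $[U']\le[W]$.

*The set $U''$.* Put $M_0=M\cap s^{-1}U''$ and $D=M_0^{-1}M_0$. Two arrows of $D^{3^\ell}$ with the same source and the same value of $c$ have ranges in one $H$-orbit in $U''$. Hence
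$$|D^{3^\ell}\cdot y|\le|B|(2\rho3^\ell+1)^k\qquad(y\in U'').\tag{2}$$

Construct compact open bisections $\Phi_0\subset\dots\subset\Phi_{\ell-1}$, with $\Phi_i\subset M_0D^{3^i}$, such that every arrow of $M_0D^{3^i}$ has its source in $s(\Phi_i)$ or its range in $r(\Phi_i)$. To do so, write $M_0D^{3^i}$ as a finite union of compact open bisections. Add from each in turn the arrows whose source and range are still unused.

Suppose $y\in U''\setminus s(\Phi_{\ell-1})$. For $i<\ell$ we have $M_0D^{3^i}\cdot y\subset r(\Phi_i)$, and $\Phi_i^{-1}$ injects this set into $D^{2\cdot3^i+1}\cdot y$. Therefore
$$|D^{3^{i+1}}\cdot y|\ge4^k|D^{3^i}\cdot y|.$$
This contradicts (1) and (2). So $\Phi_{\ell-1}$ carries all of $U''$ into $W$. ∎

## 4. Charts and Følner sets

Given a compact open $K\subset G$, write $F^+=F\cup K\cdot F$.

### Charts

Fix $K$ and a finite set $\mathcal A\subset S$. Let $F$ be a nonempty finite subset of the orbit of a point $x_0$. Put $p=|F|$ and $q=|F^+|$.

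Choose compact open bisections $b_1,\dots,b_q$ with a common source $V\ni x_0$ and disjoint ranges. We require that the points $b_l\cdot x_0$ enumerate $F^+$, and that the first $p$ enumerate $F$. If $x_0\in F$, take $b_1=V$.

Identify the isotropy group $\Gamma$ at $x_0$ with $\mathbb Z^j$, where $j\le k$. Through each basis element choose a compact open bisection on which $c$ is constant. For $\gamma\in\Gamma$, let $u_\gamma$ be the corresponding ordered monomial in these bisections and their inverses, with $u_0=V$. For $\phi=\sum\phi_\gamma\gamma\in R[\Gamma]$, put $\widehat\phi=\sum\phi_\gamma u_\gamma\in A$. We use the same notation for matrices.

Shrink $V$ so that, for all $a\in\mathcal A$ and all $l,i$, the restriction of $b_l^{-1}ab_i$ to $s^{-1}(x_0)$ is supported in $\Gamma$. Call this restriction $a_{li}\in R[\Gamma]$. There are $\rho\ge1$ and a compact open neighbourhood $V_0\subset V$ of $x_0$ such that:

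- **(C1)** $Kb_i\cdot y\subset\bigcup_{l\le q,\ \gamma\in Q_\rho}b_lu_\gamma\cdot y$ for $i\le p$ and $y\in V_0$.
- **(C2)** $b_l^{-1}ab_i1_{V_0}=\widehat{a_{li}}1_{V_0}$ for $a\in\mathcal A$ and $l,i\le q$.

Indeed, for large $\rho$ the compact sets $Kb_i\setminus\bigcup b_lu_\gamma$ and $\operatorname{supp}(b_l^{-1}ab_i-\widehat{a_{li}})$ contain no arrow with source $x_0$.

We call the data $(b_l),(u_\gamma),V_0,p,\rho$ a *chart*. There are only countably many charts, because $G$ has only countably many compact open sets. The *core* $C$ of the chart is the compact set of points of $V_0$ fixed by every $u_\gamma$. It contains $x_0$.

At a point of $C$, the arrows of $u_\gamma u_\delta$ and $u_{\gamma+\delta}$ are isotropy arrows with the same value of $c$. They are therefore equal, so the two bisections agree near $C$. This gives a third property.

- **(C3)** Fix $L$, a compact $C'\subset C$, and a neighbourhood $V'$ of $C'$. Every sufficiently small compact open neighbourhood $E$ of $C'$ satisfies $E\subset s(u_\gamma)$, $u_\gamma\cdot E\subset V'$ and $u_\gamma u_\delta1_E=u_{\gamma+\delta}1_E$ for all $\gamma,\delta\in Q_{10L}$.

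For $Q\subset\Gamma$, write $Q\cdot E=\bigcup_{\gamma\in Q}u_\gamma\cdot E$.

**Lemma 7.** *Let $1\le\ell\le L$, and let $E$ be as in (C3). Put $W=Q_L\cdot E$ and $W'=Q_{L+\ell}\cdot E$. Then*
$$[W']\le2^k[W],\qquad(2L+1)[W'\setminus W]\le2^{k+1}k\ell\,[W].$$
*The same inequalities hold for cardinalities if $E$ is replaced by one of its points.*

*Proof.* The box $Q_{L+\ell}$ is covered by $2^j$ translates of $Q_L$. This proves the first inequality.

Pass from $Q_L$ to $Q_{L+\ell}$ in $2j\ell$ steps of the form $Q\mapsto Q'=Q\cup(Q+e)$, where $\pm e$ is a basis vector. For one step, let $D=(Q'\cdot E)\setminus(Q\cdot E)$. For $1\le t\le2L$, the set $u_{-te}\cdot D$ lies in $Q\cdot E$, so it misses $D$. Hence the sets $u_{-te}\cdot D$ for $0\le t\le2L$ are disjoint subsets of $W'$. Thus $(2L+1)[D]\le2^k[W]$. Sum over the steps. The proof for cardinalities is identical. ∎

**Lemma 8.** *Let $F$ be a nonempty finite subset of the orbit of $x_0$, and let $\delta>0$. There is a compact open $M\subset G$ such that, for all $y$ near $x_0$, the set $F_y=M\cdot y$ satisfies*
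$$|F_y|\ge|F|,\qquad |F_y^+|/|F_y|\le(1+\delta)|F^+|/|F|.$$
*If $x_0\in F$, then $y\in F_y$.*

*Proof.* Take a chart and put $M=\bigcup_{i\le p,\,\gamma\in Q_L}b_iu_\gamma$. Near $x_0$ we have $|F_y|=p\,|Q_L\cdot y|$. By (C1), $|F_y^+|\le q\,|Q_{L+\rho}\cdot y|$. Apply Lemma 7 with $L$ large. ∎

Call an orbit *amenable* if, for every compact open $K$ and every $\varepsilon>0$, it contains a nonempty finite set $F$ with $|F^+|\le(1+\varepsilon)|F|$.

**Lemma 9.**

1. *In an infinite amenable orbit, $F$ can be chosen arbitrarily large.*
2. *A compact invariant set containing an amenable orbit has an invariant probability measure.*
3. *The closure $Y$ of a nonamenable orbit is compact, and $2m[Y]\le m[Y]$ in the type semigroup of $G|_Y$ for some $m\geq1$. In particular, $Y$ has no invariant probability measure.*

*Proof.* (1) Assume that $K$ is symmetric, and consider the graph it defines on the orbit. If there are infinitely many finite components, take unions of them. Otherwise, enlarge $K$ to join each finite component to an infinite one. Then $F^+\ne F$ for every nonempty finite $F$, so $|F^+|\le(1+\varepsilon)|F|$ forces $|F|\ge1/\varepsilon$.

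(2) Take a weak* limit point of the uniform measures on the sets $F$, as $K$ increases to $G$ and $\varepsilon\to0$.

(3) Choose $K$ and $\varepsilon$ with $|F^+|>(1+\varepsilon)|F|$ for all nonempty finite $F$ in the orbit. Applied to singletons, this shows that the orbit lies in $s(K)$. So $Y$ is compact. By Lemma 8 and density, $|F^+|\ge(1+\varepsilon)|F|$ for finite subsets of any orbit in $Y$, and hence for all finite subsets of $Y$. A power of $K\cup Y$ therefore expands every finite subset of $Y$ by a factor of at least $4$. Apply Lemma 5 to $G|_Y$ with $C=W=Y$. ∎

## 5. Reduction on one tile

Put $\sigma=\operatorname{sr}R[\mathbb Z^k]$ and $\nu=\max\{16,2\sigma\}$. For $j\le k$, the ring $R[\mathbb Z^j]$ is a quotient of $R[\mathbb Z^k]$, so it has stable rank at most $\sigma$.

Fix $n\ge2$ and put $P=S^n$. Fix a row $f:P\to S$ and a column $x:S\to P$. Let $K$ be compact open, with the entries of $f$ supported in $K\cup X$. Form charts with $\mathcal A$ equal to the set of entries of $f$ and $x$.

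A *pattern* is a chart with $p\ge\nu$, together with a set $I$ such that
$$\{1,\dots,p\}\subset I\subset\{1,\dots,q\},\qquad|I|\le3p/2.$$

**Lemma 10.** *Given a pattern with core $C$ and a clopen set $Y\subset X$, put*
$$C'=\{y\in C:\ b_l\cdot y\in Y\text{ exactly when }l\in I\}.$$
*There are compact open sets $J\subset T\subset Y$, a type $z$, a map $f':1_JP\to1_TS$, and a decomposition $1_JP=P'\oplus Z$ such that:*

1. *$b_i\cdot C'\subset J$ for $i\le p$, and $J^+\cap Y\subset T$;*
2. *$f'\equiv_N1_Tf1_J$, where $N=(1_T-1_Tf1_Jx1_T)S$;*
3. *$f'(P')=1_TS$, $Z\cong\mathcal P(2z)$, and $[J]\le2^{k+3}z$.*

*Proof.* If $C'=\emptyset$, take $J=T=\emptyset$ and $z=0$. Assume $C'\neq\emptyset$, and put $m=|I|$ and $\kappa=\lceil p/8\rceil$.

*Reduction over $R[\Gamma]$.* By (C2), the row $f$ determines an $m\times np$ matrix $\phi$ over $R[\Gamma]$, from the levels $i\le p$ to the levels $l\in I$. Likewise $x$ determines an $np\times m$ matrix $\xi$ in the other direction. We have
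$$np-m\ge p/2\ge\max\{\sigma,2+2\kappa\}.$$
Apply Lemma 2 to $\phi$ and the image of $1-\phi\xi$. It gives a matrix $\eta$ such that $\phi'=\phi+(1-\phi\xi)\eta$ is surjective with free kernel of rank $np-m$. So there are matrices $\psi,\zeta,\chi$ with
$$\phi'\psi=1_m,\qquad\phi'\zeta=0,\qquad\chi\zeta=1_{2+2\kappa}.\tag{3}$$
Increase $\rho$ so that $\phi,\xi,\eta,\psi,\zeta,\chi$ are supported in $Q_\rho$.

*Choice of the sets.* Put $\mu=2^{k+1}k\cdot5\rho$. Choose $L\ge5\rho$ with $2L+1\ge4^k\mu m$. Take $E$ as in (C3) for $C'$ and its neighbourhood
$$V'=\{y\in V_0:\ b_l\cdot y\in Y\text{ exactly when }l\in I\}.$$
Define
$$W=Q_L\cdot E,\qquad W_1=Q_{L+4\rho}\cdot E,\qquad W_2=Q_{L+5\rho}\cdot E,$$
$$J=\bigsqcup_{i\le p}b_i\cdot W_1,\qquad T=\bigsqcup_{l\in I}b_l\cdot W_2,\qquad z=\kappa[W].$$
Assertion (1) follows from (C1) and $W_2\subset V'$. Lemma 7 gives $[J]\le2^kp[W]\le2^{k+3}z$. For $D=W_2\setminus W$, it also gives $4^k\mu m[D]\le\mu[W]$. By Lemma 6,
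$$m[D]\le2[W].\tag{4}$$

*Lifting.* Use the $b_l$ to identify $1_JP$ with $(1_{W_1}S)^{np}$, and $1_TS$ with $(1_{W_2}S)^m$. By (C2), the maps $1_Tf1_J$ and $1_Jx1_T$ become
$$f_0=1_{W_2}\widehat\phi\,1_{W_1},\qquad x'=1_{W_1}\widehat\xi\,1_{W_2}.$$
Put $h=1_{W_2}\widehat\eta\,1_{W_1}$ and $f_1=f_0+(1-f_0x')h$. Then $f_1\equiv_Nf_0$ and $\operatorname{im}f_1+N=1_TS$.

A product of at most four hatted matrices, applied to $1_W$, has all its intermediate ranges in $W_1$. In such products the cut-offs can be dropped, and the hat is multiplicative by (C3). So (3) gives
$$f_1\widehat\psi1_W=1_W,\qquad f_1\widehat\zeta1_W=0,\qquad1_W\widehat\chi\,\widehat\zeta1_W=1_W,$$
where $1_W$ also denotes scalar matrices. Consequently $1_JP=P_0\oplus Z_1\oplus Z_2$, with
$$Z_1\cong(1_WS)^2,\quad Z_2\cong(1_WS)^{2\kappa},\quad f_1(Z_1\oplus Z_2)=0,\quad f_1(P_0)\supset(1_WS)^m.$$

Since $f_1(P_0)+N=1_TS$, Lemma 1 lets us redefine $f_1$ on $Z_1$. By (4), we can make it map $Z_1$ onto $(1_DS)^m$. The resulting map carries $P_0\oplus Z_1$ onto $1_TS$ and is $\sim_N$-equivalent to $f_0$. Composing with an automorphism of $1_JP$ gives assertions (2) and (3). ∎

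## 6. Proof of Theorem A

**Part (1).** By Lemma 9(2), some orbit is nonamenable. Its closure $Y$ gives a nonzero unital quotient $B=A_R(G|_Y)$ of $A$. By Lemma 9(3), $B^{2m}$ is a summand of $B^m$. Iterating, $B^m\cong B^m\oplus Z$ with $Z$ having a free summand of any prescribed finite rank. If $\operatorname{sr}B$ were finite, Lemma 2 with $N=0$ would show that an isomorphism $B^m\oplus Z\to B^m$ has kernel $Z\ne0$. Hence $\operatorname{sr}A\geq\operatorname{sr}B=\infty$.

**Part (2).** By Lemma 9(3), all orbits are amenable. A finite orbit $O$ gives the quotient $A_R(G|_O)\cong M_{|O|}(R[\Gamma_O])$, so $\operatorname{sr}A\ge n_0$. Put $n=\max\{2,n_0\}$ and $P=S^n$.

**Claim.** *Let $f:P\to S$ and $x:S\to P$ satisfy $d:=1-fx\in A$. Then $f+dh$ is surjective for some row $h$ over $S$.*

The Claim gives $\operatorname{sr}A\le n$. Indeed, for an $A$-unimodular row $(f,b)$, write $fx+by=1$ with $y\in A$. Then $f+b(yh)$ is right invertible, and $yh$ has entries in $A$.

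### Step 1. Small orbits

Let $Y_m$ be the closed invariant set of points whose orbits have at most $m$ elements. Thus $Y_0=\emptyset$. Suppose that $d$ vanishes on $G|_{Y_{m-1}}$. We reduce to the case in which it vanishes on $G|_{Y_m}$.

Let $y$ lie in the compact set $r(\operatorname{supp}d)\cap Y_m$. Its orbit $O$ has exactly $m$ points. Since $\operatorname{sr}A_R(G|_O)\le n$, there are a row $h_y$ and a column $x_y$ over $A$ such that $e_y=1-(f+dh_y)x_y$ vanishes on $G|_O$.

Choose $m$ compact open bisections with a common source $V\ni y$ and disjoint ranges. The union $\Omega_y$ of the images of $V\cap Y_m$ is compact and relatively open in $Y_m$. It is invariant, because orbits in $Y_m$ have at most $m$ points. For small $V$ it misses the closed set $r(\operatorname{supp}e_y)$.

Cover $r(\operatorname{supp}d)\cap Y_m$ by finitely many such sets, and take differences to make them disjoint. Call the resulting invariant sets $\Omega_i$, with associated $h_i$ and $x_i$. Choose compact open $U_i\subset X$ with $U_i\cap Y_m=\Omega_i$. Put
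$$h=\sum1_{U_i}h_i,\qquad x'=\sum1_{U_i}x_i,\qquad e=1-(f+dh)x'.$$
Then $e$ vanishes over $\bigcup\Omega_i$, and $d$ vanishes over the rest of $Y_m$. Therefore
$$1-(f+dh)(x'+xe)=d(1-hx)e$$
lies in $dS$ and vanishes on $G|_{Y_m}$. It suffices to prove the Claim for the pair $(f+dh,\ x'+xe)$.

After $\nu-1$ such steps, we may assume that every orbit meeting the compact open set $U=r(\operatorname{supp}d)$ has at least $\nu$ points. Note that $dS\subset1_US$.

By compactness, choose a compact open symmetric $K$ such that:

- the entries of $f$ are supported in $K\cup X$;
- $U\subset s(K)\subset K$;
- $|K\cdot y|\ge\nu$ for all $y\in U$.

For $Y\subset X$, call $F$ *good for $Y$* if $F$ is a finite subset of $Y$ in a single orbit, $|F|\ge\nu$, and $|F^+\cap Y|\le\frac32|F|$.

### Step 2. Good sets occur at bounded distance

Let $U_*=\bigcup_{i\geq1}K^i\cdot U\subset s(K)$. We find a compact open $M$ such that $M\cdot y$ contains a set good for $X$, for every $y\in U_*$. By compactness, it suffices to do this near each $x_0\in s(K)$.

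If the orbit of $x_0$ is infinite, Lemma 9(1) gives $F$ in it with $|F|\ge\nu$ and $|F^+|\le\frac65|F|$. Apply Lemma 8 with $\delta=1/4$.

If the orbit is finite, apply Lemma 8 to the whole orbit with $\delta=1/\nu$. We get $y\in F_y$ and $|F_y^+|\le(1+1/\nu)|F_y|$. If $|F_y|<\nu$, then $F_y^+=F_y$, so $F_y$ contains the $K$-component of $y$. For $y\in U_*$, that component has at least $\nu$ points, a contradiction. So $F_y$ is good for $X$.

### Step 3. Removing all good sets

This step is a topological version of the exhaustion argument in [CFW]. List the patterns in a sequence in which each occurs infinitely often. (If there are none, then $U=\emptyset$ by Step 2, and $d=0$.)

Put $X_0=X$. At stage $t$, apply Lemma 10 to the $t$-th pattern and $Y=X_{t-1}$. This gives $J_t,T_t,z_t,f'_t,P'_t,Z_t$. Put
$$E_t=J_1\sqcup\dots\sqcup J_t,\qquad X_t=X\setminus E_t,\qquad X_\infty=\bigcap_tX_t.$$

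*No set is good for $X_\infty$.* Suppose that $F$ were. Choose a chart for $F$ at a point $x_0$, and put $I=\{l:b_l\cdot x_0\in X_\infty\}$. This is a pattern. For all large $t$, we have $b_l\cdot x_0\in X_{t-1}$ exactly when $l\in I$. The pattern occurs at some such $t$, and then $F\subset J_t$ by Lemma 10(1). This contradicts $F\subset X_\infty$.

### Step 4. The remainder is small

Let $C_\infty$ be the compact set $U\setminus\bigcup_tT_t$. It lies in $X_\infty$, since $J_t\subset T_t$. Moreover $K\cdot C_\infty\subset X_\infty$. Indeed, if $y\in C_\infty$ and $K\cdot y$ met $J_t$, then $y\in J_t^+\cap X_{t-1}\subset T_t$.

Let $F\subset C_\infty$ be nonempty, finite and contained in one orbit. Define $F_1=F^+$ and $F_{i+1}=F_i^+\cap X_\infty$. These sets lie in $X_\infty$ and have at least $\nu$ points. None is good for $X_\infty$, so
$$|F_{i+1}|\ge(3/2)^i|F|,\qquad F_{i+1}\subset K^{i+1}\cdot F.$$

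Let $M$ be as in Step 2, and let $|M^{-1}\cdot y|\le\Delta$ for all $y$. Put $\lambda=4^k2^{k+3}$, and fix $i$ with $(3/2)^i\ge2\lambda\Delta$.

A set good for $X$ cannot lie in $X_\infty$, since it would be good for $X_\infty$. Hence $U_*\subset\bigcup_tM^{-1}\cdot E_t$. By compactness, $K^{i+1}\cdot U\subset M^{-1}\cdot E_{t_0}$ for some $t_0$ independent of $F$. It follows that
$$|(MK^{i+1}\cdot F)\cap E_{t_0}|\ge|F_{i+1}|/\Delta\ge2\lambda|F|.$$
Summing over orbits, this holds for every finite $F\subset C_\infty$.

By Lemma 5 and Lemma 10(3), there are a compact open $U'\supset C_\infty$ and $m\ge1$ with
$$4^k2^{k+3}m[U']\le m[E_{t_0}]\le2^{k+3}m(z_1+\dots+z_{t_0}).$$
Apply Lemma 6. By compactness of $U\setminus U'$, we can then fix $t\ge t_0$ such that
$$[U']\le2(z_1+\dots+z_t),\qquad U\subset U'\cup T_1\cup\dots\cup T_t.\tag{5}$$

### Step 5. Assembling the reductions

Define $f^{(i)}:P\to S$ to be $f'_l$ on $1_{J_l}P$ for $l\le i$, and $f$ on $(1-1_{E_i})P$. So $f^{(0)}=f$. Put
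$$P^{(i)}=(1-1_{E_i})P\oplus P'_1\oplus\dots\oplus P'_i.$$
We have $f(1_{J_l}P)\subset1_{J_l^+}S$ and $J_l^+\subset T_l\cup E_{l-1}\subset T_1\cup\dots\cup T_l$. Hence
$$f^{(i)}(P^{(i)})\supset f(P)+1_{T_1\cup\dots\cup T_i}S.\tag{6}$$

We check that $f^{(i-1)}\sim_{dS}f^{(i)}$. Write $J=J_i$ and $T=T_i$, and put
$$N'=dS+f^{(i-1)}((1-1_J)P).$$
By (6), $N'$ contains $f(P)$ and $1_{E_{i-1}}S$, because $P^{(i-1)}$ maps onto these modules after the possible contribution of $1_JP$ is included; we need only the following two inclusions, which do not use that contribution:
$$f((1-1_J)P)\subset N',\qquad 1_{E_{i-1}}S\subset N'.$$
To verify them, note that $f^{(i-1)}(1_{E_{i-1}}P)=1_{T_1\cup\dots\cup T_{i-1}}S$. This module contains both $f(1_{E_{i-1}}P)$ and $1_{E_{i-1}}S$. Also $f^{(i-1)}=f$ on $(1-1_{E_i})P$.

The image of $(1-1_T)f1_J$ lies in $1_{E_{i-1}}S\subset N'$. Moreover,
$$1_T-1_Tf1_Jx1_T=d1_T+f(1-1_J)x1_T+(1-1_T)f1_Jx1_T\in N'.$$
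By Lemma 10(2), $(f'_i-f)(1_JP)\subset N'$. Lemma 1 gives $f^{(i-1)}\sim_{dS}f^{(i)}$. Hence $f\sim_{dS}f^{(t)}$.

Finally, $P=P^{(t)}\oplus Z$ with $Z=Z_1\oplus\dots\oplus Z_t$. By (6), $f^{(t)}(P^{(t)})+dS=S$. So Lemma 1 lets us redefine $f^{(t)}$ on $Z$, and by (5) we can make it map $Z$ onto $1_{U'}S$. By (5) and (6), the image of the resulting map contains
$$f(P)+1_US\supset f(P)+dS=S.$$
Thus $f$ is congruent modulo $dS$ to a surjection. This proves the Claim and Theorem A. ∎

## 7. Proof of Theorem B

The ring $A=A_{\mathbb F}(G)$ is the directed union of the corners $1_VA1_V=A_{\mathbb F}(G|_V)$, for nonempty compact open $V\subset X$. Each $G|_V$ is minimal, effective and AF-by-$\mathbb Z^k$. By minimality, $X$ has a partition into compact open sets that bisections carry into $V$. So restriction gives a bijection between nonzero invariant Radon measures on $X$ and on $V$.

Suppose there is no such measure. By Theorem A, all these corners have infinite stable rank. This settles the compact case. If $X$ is not compact, it has no nonempty compact invariant subset, so $\operatorname{sr}A\le2$ by Theorem A. Since stable rank one passes to corners, $\operatorname{sr}A=2$.

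Now suppose there is such a measure. Passing to corners, we may assume that $X$ is compact. If $X$ has an isolated point, then $X$ is finite and $A$ is a matrix algebra over $\mathbb F$. Otherwise no $G|_V$ has a finite orbit, and Theorem A gives $\operatorname{sr}(1_VA1_V)\le2$ for all $V$.

Let $V,W$ be nonempty compact open sets. Every orbit meets $W$ at least twice, so $V$ has a finite compact open partition into sets $V_i$ with $2[V_i]\le[W]$. Therefore:

$(*)$ *Lemma 2 applies to $T=1_VA$ and $Z=1_WA$, with $\sigma=2$.*

Let $aA+bA=A$. We must find a right invertible element of $a+bA$, and may assume $b\ne0$. Multiply $b$ by a bisection and a scalar to obtain a function equal to $1$ on a nonempty open set of units. The nonunit part of its support is a finite union of compact open bisections. By effectiveness, we can shrink the open set to a nonempty compact open $W\ne X$ such that none of these bisections has an arrow from $W$ to $W$. This gives $u\in1_WA$ and $v\in A1_W$ with $ubv=1_W$.

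The element $e=bvu\in bA$ is an idempotent with $eA\cong1_WA$. Left multiplication by $u$ maps $A$ onto $1_WA$, with kernel $(1-e)A$. By $(*)$ with $N=0$, we get $(1-e)A\cong1_{X\setminus W}A$.

Apply $(*)$ again, to $(1-e)a:A\to(1-e)A$ and $N=(1-e)bA\subset bA$. We obtain a surjection $f'\equiv_N(1-e)a$ whose kernel is isomorphic to $eA$. Let $g:A\to eA$ be an isomorphism on $\ker f'$ and zero on a complement. Then $f'+g$ is an automorphism of $A$, and it is left multiplication by an element of $a+bA$. ∎

## 8. Graphs and higher-rank graphs

Let $\Lambda$ be a finitely aligned $k$-graph. Let $G_\Lambda$ be its boundary path groupoid, with degree cocycle $c$. For commutative $R$, $\mathrm{KP}_R(\Lambda)\cong A_R(G_\Lambda)$ by [CP]. For general $R$, tensor the isomorphism over $\mathbb Z$ with $R$. For $k=1$ these are the Leavitt path algebras of countable graphs.

The kernel of $c$ is principal. It is covered by the basic compact open bisections $Z(\lambda,\mu)$, where $\lambda,\mu$ have equal degree and source. By [RSY, Lemma 3.2], every finite set of paths lies in a finite set $\Pi$ with the following property. If $(\lambda,\mu)$ and $(\lambda',\mu')$ are such pairs in $\Pi$, and $\mu\alpha=\lambda'\beta$ is a minimal common extension, then $\lambda\alpha,\mu'\beta\in\Pi$. So the union of the $Z(\lambda,\mu)$ over such pairs in $\Pi$ is a compact open subgroupoid. Thus $G_\Lambda$ is AF-by-$\mathbb Z^k$.

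**Proof of Corollary C.** The criterion in Theorem A(1) does not depend on $R$. For $R=\mathbb Q$, [LR] identifies it with the stated condition. An orbit of finite boundary paths consists of all paths ending at one sink or infinite emitter, and it has trivial isotropy. A finite orbit of infinite paths consists of eventually periodic paths, so it has isotropy $\mathbb Z$. Apply Theorem A(2). ∎

**Proof of Corollary D.** Here $X$ is the infinite path space, with a basis of compact open cylinders $Z(\lambda)$. A closed invariant set $Y$ meets $Z(\lambda)$ exactly when it meets $Z(s(\lambda))$. Hence $Y$ is the set of paths avoiding the saturated hereditary set $H=\{v:Z(v)\cap Y=\emptyset\}$. Every saturated hereditary set arises in this way, and $Y$ is compact exactly when $\Lambda^0\setminus H$ is finite.

The formula $\mu(Z(\lambda))=\tau(s(\lambda))$ matches invariant probability measures on $Y$ with graph traces of total mass one that vanish on $H$. This proves (1).

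If a path has finite orbit, then two of its shifts in each coordinate direction coincide. Its isotropy group is therefore isomorphic to $\mathbb Z^k$. Also $\operatorname{sr}\mathbb F[\mathbb Z^k]\ge\operatorname{sr}\mathbb F[t^{\pm1}]=2$. Theorem A now gives the formula in (2) and the bound in (3).

Suppose that $\Lambda^0$ is finite and the stable rank is finite. Then $X$ has an invariant probability measure, which takes only finitely many values on cylinders. Every point of its support is thus an atom, and so has finite orbit.

Finally, let $\mathbb F\subset\mathbb R$. Bass's theorem gives $\operatorname{sr}\mathbb F[\mathbb Z^k]\le k+1$. For equality we use Vaserstein's argument [V1]. A reduction of the unimodular row
$$\Big(t_1-2,\ \dots,\ t_k-2,\ 1-\sum_i(t_i-2)^2\Big)$$
would give a nowhere zero map from the closed unit ball about $(2,\dots,2)$ to $\mathbb R^k$, equal to $(t_i-2)_i$ on the boundary. This contradicts Brouwer's theorem. ∎

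**Example: stable rank one can depend on the field.** Let $E$ have vertices $v_1,v_2,\dots$, with $i+1$ edges from $v_i$ to $v_{i+1}$ in the convention of [AP]. The product of the corresponding $1$-graph with a single loop is a $2$-graph whose algebra is $L_D(E)$, where $D=\mathbb F[t^{\pm1}]$.

This algebra is the union of its corners at $v_1+\dots+v_i$. Each corner is a limit of rings $M_m(D)$ under maps $a\mapsto\operatorname{diag}(a,\dots,a)$, with multiplicities eventually divisible by every integer. There are no nonempty compact invariant sets, so the stable rank is at most $2$.

For $\mathbb F=\mathbb Q$ it is $2$. The pair $(t+2,\,t^2-1)$ is unimodular. If $(t+2)+(t^2-1)h$ were invertible in $M_m(D)$, its determinant would be a monomial taking the values $3^m$ at $t=1$ and $1$ at $t=-1$. This is impossible.

For finite $\mathbb F$ it is $1$. Let $(a,b)$ be unimodular in $M_m(D)$ with $b\ne0$, and let $\delta$ generate the ideal of entries of $b$. Then $a$ is invertible over the finite ring $D/\delta D$. Moving along the limit, we may assume that $\det a\equiv1\pmod\delta$ and that $\delta$ occurs at least twice in the Smith form of $b$. After conjugation, $bD^m=N\oplus\delta D^2$ with $N\subset\delta D^{m-2}$.

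By Lemma 2, we can change the first $m-2$ rows of $a$ modulo $N$ to form a surjection. After right multiplication by an element of $SL_m(D)$,
$$a=\begin{pmatrix}1&0\\ *&a'\end{pmatrix},\qquad\det a'\equiv1\pmod\delta.$$
The group $SL_2(D/\delta D)$ is generated by elementary matrices. So $a'$ can be changed modulo $\delta$ to an invertible matrix, and $(a,b)$ is reducible.

## References

- [AP] P. Ara, E. Pardo, *Stable rank of Leavitt path algebras*, Proc. Amer. Math. Soc. 136 (2008), 2375–2386.
- [CFW] A. Connes, J. Feldman, B. Weiss, *An amenable equivalence relation is generated by a single transformation*, Ergodic Theory Dynam. Systems 1 (1981).
- [CP] L. O. Clark, Y. E. P. Pangalela, *Kumjian–Pask algebras of finitely aligned higher-rank graphs*, J. Algebra 482 (2017); arXiv:1512.06547.
- [DHS] K. Deicke, J. H. Hong, W. Szymański, *Stable rank of graph algebras. Type I graph algebras and their limits*, arXiv:math/0211144.
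- [DZ] T. Downarowicz, G. Zhang, *Symbolic extensions of amenable group actions and the comparison property*, Mem. Amer. Math. Soc. 281 (2023).
- [ET] G. Elek, Á. Timár, *The almost finite–purely infinite dichotomy for minimal amenable ample groupoids*, arXiv:2610.06713.
- [GL] E. Glasner, C. Liu, *Comparison and almost finiteness for actions of amenable groups*, arXiv:2609.23702.
- [KP] A. Kumjian, D. Pask, *Higher rank graph $C^*$-algebras*, New York J. Math. 6 (2000).
- [LMW] C. Liu, X. Ma, J. Wu, *Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability*, arXiv:2610.08511.
- [LR] H. Larki, A. Riazi, *Stable rank of Leavitt path algebras of arbitrary graphs*, Bull. Aust. Math. Soc. 88 (2013), 206–217.
- [N] P. Naryshkin, *Polynomial growth, comparison, and the small boundary property*, Adv. Math. 406 (2022).
- [PSS] D. Pask, A. Sierakowski, A. Sims, *Structure theory and stable rank for $C^*$-algebras of finite higher-rank graphs*, arXiv:2011.12656.
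- [RSY] I. Raeburn, A. Sims, T. Yeend, *The $C^*$-algebras of finitely aligned higher-rank graphs*, J. Funct. Anal. 213 (2004); arXiv:math/0305370.
- [Su] Y. Suzuki, *Almost finiteness for general étale groupoids and its applications to stable rank of crossed products*, Int. Math. Res. Not. (2020).
- [V1] L. N. Vaserstein, *Stable rank of rings and dimensionality of topological spaces*, Funct. Anal. Appl. 5 (1971), 102–110.
- [V2] L. N. Vaserstein, *Bass's first stable range condition*, J. Pure Appl. Algebra 34 (1984), 319–330.
- [W] R. B. Warfield, Jr., *Cancellation of modules and groups and stable range of endomorphism rings*, Pacific J. Math. 91 (1980), 457–485.

**Correction to Section 6, Step 5.** The sentence beginning "By (6), $N'$ contains $f(P)$" should be replaced by "We need the following two inclusions." The module $N'$ need not contain all of $f(P)$. The proof uses only the two displayed inclusions, which are verified directly there.
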